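\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\pn}[1]{\mathbb{P}^{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A direct proof of the classification of Fano threefolds with
$k$-very ample anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beltrametti, Di Rocco, and Sommese listed the smooth Fano threefolds whose
anticanonical bundle is $k$-very ample for some $k\ge 2$. They deduced the
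list from Shokurov's theorem on the existence of lines and from Fujita's
classification of Del Pezzo threefolds. We give a short proof that uses
neither. The main step is the exclusion of index one when $b_2=1$. In that
case a K3 hyperplane section provides a rational curve of odd degree, and
bend and break turns it into a complete family of twisted cubics. Two
intersection computations on this family give $(-K_X)^3\le 36$ and
$(-K_X)^3=54$.

\medskip
\noindent 2020 {\em Mathematics Subject Classification}. Primary 14J45;
Secondary 14C20, 14J28, 14J30.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth complex Fano threefold and put $L:=-K_X$. The bundle $L$
is $k$-very ample when every finite subscheme of length $k+1$ imposes
independent conditions on its sections. The main theorem of Beltrametti,
Di Rocco, and Sommese \cite[\S 5]{BDS} says that for $k\ge2$ this happens in
exactly ten cases. In this article we give a new proof of that result, stated
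below as Theorem (\ref{Main}).

The deduction in \cite{BDS} is brief, because the work is done by two earlier
theorems. One is the classification of Del Pezzo threefolds by Iskovskih and
Fujita \cite{Isk}, \cite{Fujita}. The other, and the harder, is Shokurov's
theorem on the existence of lines \cite{Sho}, \cite{Reid}. The later approach
to lines, due to Takeuchi \cite{Tak} (see \cite[\S 10]{Pro} for a recent
account), blows up $X$, performs a flop, and goes through the numerical
possibilities for the resulting links. The proof given here needs no flops,
no bound on the genus, and no division into cases according to the genus. It
rests on textbook results, which are stated in \S\ref{Background}.

In \S\ref{Higher} we treat $b_2(X)\ge2$. One inequality for the ruled
surfaces in a $\pn1$-bundle gives the four cases that occur.

In \S\ref{One}, the heart of the article, we show that $L$ cannot generate
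$\Pic X$. Instead of looking for a line we look for a rational curve of odd
degree, which is much easier to find. If there are no lines, the least such
degree is $3$, and the cubics cannot degenerate. Intersection numbers on
their family then give a contradiction.

In \S\ref{Two} we treat $b_2(X)=1$ and index two. Monodromy bounds the
degree by $5$, and the equations of $X$ are read off from an elliptic curve
section.

In \S\ref{Class} we put the cases together and find the exact order of each
embedding. The quartic double solid, which is handled in \cite{BDS} by a
local analysis of subschemes of length $3$, is dealt with by noting that it
is cut out by quadrics.

Several of the ideas come from earlier work. The Hodge theoretic step in
Lemma (\ref{Odd}) is Green's density argument \cite[5.3.4]{VoisinBook}, used
for integral classes as in Voisin \cite{Voisin}. The lemma itself also
follows from the much deeper theorems of \cite{Voisin} and of Tian and Zong
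\cite{TZ}, which we do not use. Rational curves of anticanonical degree
$\dim X$ through a point are the tool in the characterization of quadrics by
Miyaoka and by Dedieu and H\"oring (see \cite{DH}); that result does not
apply here, since $X$ may be covered by conics. For Chern class computations
on families of rational curves compare \cite{AC}. Section \ref{Higher} follows
the methods of \cite{MM} and \cite{SW}. In \S\ref{Two} the passage to surface
and curve sections is that of \cite{Isk} and \cite{Fujita}, the use of
Pfaffians in degree $5$ is well known, and the root systems are those studied
in \cite{KP}. What I have not found elsewhere is the reduction to twisted
cubics by parity, together with the proof of Proposition (\ref{IndexOne}).

\section{Background material}\label{Background}

\begin{para}{\bf Notation.}\label{Notation}
The ground field is $\CC$. From now on $X$ is a smooth Fano threefold and
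$L:=-K_X$. We write line bundles additively. Rational curves are irreducible
but may be singular. Recall that $X$ is rationally connected, that
$\Pic X=H^2(X,\ZZ)$ is torsion free, and that
$L\cdot c_2(X)=24\chi(\sO_X)=24$.
\end{para}

\begin{para}{\bf Higher order embeddings.}\label{Order}
A line bundle $A$ on $X$ is {\em $k$-very ample} if $H^0(A)\to H^0(A|_Z)$ is
onto for all subschemes $Z$ of length $k+1$. It is {\em $k$-jet ample} if
this map is onto whenever $Z$ is defined by
$\mathfrak m_{x_1}^{k_1}\cdots\mathfrak m_{x_r}^{k_r}$, with the $x_i$
distinct, $k_i\ge1$, and $\sum k_i=k+1$. Every subscheme of length $k+1$ lies
in one of the latter kind, so $k$-jet ample implies $k$-very ample. Also
$k$-very ample implies $(k-1)$-very ample, and $1$-very ample means very
ample.

A very ample bundle is $2$-very ample if and only if, in the embedding it
defines, no subscheme of $X$ of length $3$ lies on a line. In particular:
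\begin{equation}\label{star}
\mbox{if $L$ is $2$-very ample, then $X$ contains no line and no plane cubic.}
\end{equation}
Here, and for all curves on $X$, degrees are taken with respect to $L$.
\end{para}

\begin{para}{\bf Extremal rays.}\label{Rays}
(Mori \cite{Mori}.) Let $b_2(X)\ge2$. The cone of curves of $X$ is spanned by
finitely many extremal rays. Each ray $R$ has a contraction $\varphi:X\to Y$,
which contracts exactly the curves with class in $R$, and one of the
following holds:
\begin{enumerate}
\item[a)] $\varphi$ is a conic bundle over a smooth surface;
\item[b)] $\varphi$ is the blowup of a smooth curve in a smooth threefold;
\item[c)] $\varphi$ maps to a point an irreducible surface $G$ with
$G\cdot R\le0$ (the exceptional divisor, or a general fiber if $Y$ is a curve).
\end{enumerate}
\end{para}

\begin{para}{\bf Rational curves.}\label{Curves}
(See \cite[Chapters I, II]{Kollar}.)
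\begin{enumerate}
\item[a)] (Bend and break.) A rational curve on $X$ of degree at least $5$ is
numerically equivalent to a sum of two or more rational curves, not
necessarily distinct.
\item[b)] At a smooth rational curve $C$, the Hilbert scheme of $X$ has
dimension at least $\chi(N_{C/X})=L\cdot C$.
\item[c)] If $x\in X$ is very general, then $N_{C/X}$ is spanned for every
smooth rational curve $C$ through $x$.
\end{enumerate}
\end{para}

\begin{para}{\bf Lefschetz theory.}\label{Lef}
(See \cite[Chapters 1--3]{VoisinBook}.) Let $S$ be a smooth member of a very
ample complete linear system on $X$.
\begin{enumerate}
\item[a)] The map $H^2(X,\ZZ)\to H^2(S,\ZZ)$ is injective with torsion free
cokernel. The orthogonal complement of its image is spanned over $\QQ$ by the
vanishing cycles $\delta\in H^2(S,\ZZ)$, which satisfy $\delta^2=-2$.
\item[b)] The reflections $v\mapsto v+(v\cdot\delta)\delta$ generate the
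monodromy group of the family of smooth members of $|S|$. Up to sign, any two
vanishing cycles are conjugate under this group.
\end{enumerate}
\end{para}

\begin{para}{\bf K3 surfaces.}\label{K3}
Let $A$ be an ample line bundle on a K3 surface.
\begin{enumerate}
\item[a)] (Bogomolov--Mumford; \cite[Appendix]{MM11},
\cite[Chapter 13]{Huy}.) Some member of $|A|$ is a sum of rational curves.
\item[b)] (\cite{SD}, \cite[Chapter 2]{Huy}.) If $A$ is not spanned, then
$A\cdot E=1$ for some smooth elliptic curve $E$.
\end{enumerate}
\end{para}

\begin{para}{\bf Three classical theorems.}\label{Classical}
\begin{enumerate}
\item[a)] (Kobayashi--Ochiai \cite{KO}.) If $L=rH$ with $H$ ample and
$r\ge3$, then $X$ is $\pn3$ or a quadric in $\pn4$.
\item[b)] (Van de Ven \cite{VdV}.) A rank $2$ bundle on $\pn2$ with the same
splitting type on all lines is a sum of line bundles or a twist of $T_{\pn2}$.
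\item[c)] (Buchsbaum--Eisenbud \cite{BE}.) A homogeneous Gorenstein ideal of
codimension $3$ in a polynomial ring has a self-dual minimal free resolution
whose middle map is a skew matrix, and it is generated by the submaximal
Pfaffians of that matrix.
\end{enumerate}
\end{para}

The following standard fact gives the positivity of $L$ in nine of the ten
cases.

\begin{lemma}\label{Jets}
If $H$ is very ample and $N$ is spanned, then $kH+N$ is $k$-jet ample.
\end{lemma}

\begin{proof}
Take $x_i$, $k_i$ as in (\ref{Order}) and fix $i$. For $j\ne i$ choose
$s_j\in H^0(H)$ vanishing at $x_j$ but not at $x_i$, and choose $s\in H^0(N)$
not vanishing at $x_i$. Let $q$ run through the forms of degree $k_i-1$ in
the sections of $H$. The sections $sq\prod_{j\ne i}s_j^{k_j}$ of $kH+N$ take
every value modulo $\mathfrak m_{x_i}^{k_i}$, and they are zero modulo
$\mathfrak m_{x_j}^{k_j}$ for $j\ne i$.
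\end{proof}

\section{Fano threefolds with $b_2\ge2$}\label{Higher}

\begin{proposition}\label{Rho}
Assume that $b_2(X)\ge2$ and that $L\cdot C\ge2$ for every curve $C$ on $X$.
Then $X$ is $\pn1\times\pn1\times\pn1$, $\pn1\times\pn2$, the blowup of
$\pn3$ at a point, or a divisor of bidegree $(1,1)$ in $\pn2\times\pn2$.
\end{proposition}

\begin{proof}
Suppose that all the extremal rays $R_1,\dots,R_m$ are of type
(\ref{Rays}c), with surfaces $G_1,\dots,G_m$. For $j\ne1$ we have
$G_1\cap G_j=\emptyset$, since otherwise the intersection contains a curve
with class in both rays. Hence $G_1\cdot R_j\le0$ for all $j$, which
contradicts $G_1\cdot L^2>0$.

So some contraction $\varphi:X\to Y$ is of type a) or b). An exceptional
fiber in b) and a component of a singular conic in a) have degree $1$.
Therefore $\varphi$ is a smooth conic bundle. The surface $Y$ is rationally
connected, hence rational. Its Brauer group is then zero, and $X=\PP(\sE)$
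for a rank $2$ bundle $\sE$ on $Y$.

Let $\Gamma\subset Y$ be a smooth rational curve, and write
$\sE|_\Gamma=\sO(a)\oplus\sO(a+n)$ with $n\ge0$. The ruled surface
$\varphi^{-1}(\Gamma)$ has a section $C$ with $C^2=-n$, and adjunction gives
$L\cdot C=2-n+\Gamma^2$. Thus
\[ 0\le n\le\Gamma^2. \]
In particular $Y$ has no smooth rational curve of negative self-intersection,
so $Y$ is $\pn1\times\pn1$ or $\pn2$.

If $Y=\pn1\times\pn1$, then $n=0$ on all the rulings, and after a twist $\sE$
is trivial on all of them. Triviality on one family shows that $\sE$ is
pulled back from $\pn1$, and triviality on the other shows that $\sE$ is
trivial. Hence $X=\pn1\times\pn1\times\pn1$.

If $Y=\pn2$, then on each line $n\in\{0,1\}$ and $n\equiv c_1(\sE)\pmod 2$.
So the splitting type is constant. By (\ref{Classical}b), $\sE$ is a twist of
$\sO\oplus\sO$, $\sO\oplus\sO(1)$, or $T_{\pn2}$. These give the other three
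varieties, $\PP(T_{\pn2})$ being the incidence variety of points and lines.
\end{proof}

\section{The index one case}\label{One}

\begin{lemma}\label{Odd}
If $L$ is very ample and generates $\Pic X$, then $X$ contains a rational
curve of degree $1$ or $3$.
\end{lemma}

\begin{proof}
By (\ref{Curves}a), a rational curve of least odd degree has degree $1$ or
$3$. So it is enough to find a rational curve of odd degree.

Let $\Delta\subset|L|$ be a small ball with center $0$, parametrizing smooth
K3 surfaces $S_b$. Identify all the $H^2(S_b,\ZZ)$ with one unimodular
lattice $\Lambda$, and let $h\in\Lambda$ be the class of $L$. By (\ref{Lef}a)
$h$ is primitive, so $\gamma\cdot h=1$ for some $\gamma\in\Lambda$. Let
$\omega_b\in\Lambda\otimes\CC$ be a generator of $H^{2,0}(S_b)$ depending
holomorphically on $b$.

The line $\CC\omega_b$ is not constant. Otherwise, by analytic continuation,
it would be invariant under monodromy. The vanishing cycles and $h$ span
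$\Lambda\otimes\QQ$, and $\omega_0\cdot h=0$, so $\omega_0\cdot\delta\ne0$
for some vanishing cycle $\delta$. Invariance under the reflection in
$\delta$ would give $\delta\in\CC\omega_0$, whereas $\delta^2=-2$ and
$\omega_0^2=0$.

It follows that there is a $\lambda\in\Lambda\otimes\RR$ such that the
function $b\mapsto\lambda\cdot\omega_b$ vanishes at $0$ but not identically.
Indeed, if not, every $\omega_b$ lies in
$\CC\omega_0\oplus\CC\overline\omega_0$. This plane has only two isotropic
lines, so $\CC\omega_b$ would be constant. Replace $\Delta$ by a disc through
$0$ on which the function is not identically zero.

Choose $\gamma_n\in\gamma+2\Lambda$ with $\gamma_n/n\to\lambda$. By Hurwitz's
theorem on zeros of limits of holomorphic functions, for some large $n$ there
is a $b\in\Delta$ with $\gamma_n\cdot\omega_b=0$. Then $\gamma_n$ is of type
$(1,1)$ on $S_b$, so it is a divisor class. For $m\gg0$ the class
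$\gamma_n+2mh$ is ample on $S_b$, and its product with $h$ is odd. By
(\ref{K3}a) it is represented by a sum of rational curves, and one of these
has odd degree.
\end{proof}

\begin{proposition}\label{IndexOne}
If $L$ is $2$-very ample, then $L$ does not generate $\Pic X$.
\end{proposition}

\begin{proof}
Suppose that $\Pic X=\ZZ L$. Embed $X$ by $|L|$ and put $d:=L^3$. We will
show that $d\le36$ and that $d=54$.

\medskip\noindent{\em Step 1: a complete family of twisted cubics.}
By (\ref{star}), every effective $1$-cycle of degree $3$ on $X$ is
irreducible, reduced, and not planar, that is, a smooth twisted cubic. Hence
a subscheme of $X$ with Hilbert polynomial $3n+1$ contains a twisted cubic,
and equals it because the Hilbert polynomials agree. So the twisted cubics on
$X$ form a projective Hilbert scheme. It is not empty, by Lemma (\ref{Odd})
and (\ref{star}). By (\ref{Curves}b) it contains an irreducible projective
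variety $M$ of dimension $3$. Let $U\subset M\times X$ be the universal
curve, with projections
\[ \pi:U\to M,\qquad f:U\to X. \]
The map $\pi$ is smooth with fibers $\pn1$, and $f$ embeds each fiber. Put
$u:=c_1(f^*L)$ and $t:=c_1(T_{U/M})$.

Let $B_0\subset U$ be an irreducible curve that $f$ contracts to a point $x$,
and let $B$ be its normalization. Consider the ruled surface
$W:=B\times_MU\subset B\times X$ and its projection $g:W\to X$. The image of
$g$ contains infinitely many cubics, so it is a surface. The scheme theoretic
fiber $g^{-1}(x)$ is the section $\sigma:=B\times\{x\}$. The class
$g^*L-3\sigma$ has degree zero on the rulings, so it is numerically a
multiple of a ruling, and
\begin{equation}\label{Square}
(g^*L-3\sigma)^2=0 .
\end{equation}
Since $g^*L\cdot\sigma=0$ and $T_{W/B}|_\sigma\cong N_{\sigma/W}$, we get
\begin{equation}\label{Negative}
t\cdot B_0=\sigma^2=-\tfrac19(g^*L)^2<0 .
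\end{equation}

The map $f$ is onto. Otherwise $U\times_MU$, of dimension $5$, maps to
$f(U)\times f(U)$ with positive dimensional fibers. So there is a complete
curve of cubics through two distinct points. Its ruled surface has two
disjoint sections $\sigma$, $\sigma'$, both negative by (\ref{Negative}).
This is impossible, because $(\sigma-\sigma')^2=0$.

\medskip\noindent{\em Step 2: $d\le36$.}
Let $x\in X$ be very general and apply the construction above to a curve in
$f^{-1}(x)$. Let $\widehat X$ be the blowup of $X$ at $x$, with exceptional
divisor $E$; we write $L$ also for its pullback. As $g^{-1}(x)=\sigma$ is a
Cartier divisor, $g$ lifts to $\widehat g:W\to\widehat X$ with
$\widehat g^{\,*}E=\sigma$. The reduced surface $D:=\widehat g(W)$ has class
$aL-\mu E$, where $a$ is a positive integer because $\Pic X=\ZZ L$. By
(\ref{Square}) and the projection formula,
\[ 0=(L-3E)^2\cdot D=ad-9\mu . \]
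A general ruling of $W$ maps onto the proper transform $\widehat C$ of a
twisted cubic $C$ through $x$, and $\widehat C$ is not contained in the
singular locus of $D$. So the differential of the equation of $D$ is a
nonzero map $N_{\widehat C/\widehat X}\to\sO_{\widehat C}(D)$. By
(\ref{Curves}c), $N_{\widehat C/\widehat X}\cong N_{C/X}(-x)$ is a sum of
line bundles of degree at least $-1$. Hence
$3a-\mu=D\cdot\widehat C\ge-1$, and
\[ d=\frac{9\mu}{a}\le27+\frac9a\le36 . \]

\medskip\noindent{\em Step 3: $d=54$.}
We compute in $H^*(U,\QQ)$, evaluating classes of top degree on the
fundamental class. Since $f$ is onto, three general hyperplanes cut out on
$U$ a nonzero effective $1$-cycle contracted by $f$. So $u^3t<0$ by
(\ref{Negative}).

The line bundle $f^*L-T_{U/M}$ has degree $1$ on the fibers of $\pi$, so it
is the tautological bundle of $U=\PP(\sE)$ for a rank $2$ bundle $\sE$ on
$M$. By the Euler sequence the Chern roots of $\pi^*\sE$ are $u-t$ and
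$u-2t$. Therefore the classes
\[ t^2=\pi^*\big(c_1(\sE)^2-4c_2(\sE)\big),\qquad
   u^2-3ut=\pi^*c_2(\sE)-2t^2 \]
come from $H^4(M,\QQ)$. As $\dim M=3$, we have
$(u^2-3ut)^2=(u^2-3ut)\,t^2=0$. Together with $u^4=0$ this gives
\[ u^2t^2=\tfrac23\,u^3t,\qquad ut^3=\tfrac29\,u^3t . \]
Because $f$ embeds the fibers of $\pi$, the map $T_{U/M}\to f^*T_X$ vanishes
nowhere. Thus
\[ 0=c_3\big(f^*T_X\otimes T_{U/M}^{\vee}\big)
    =f^*c_3(X)-f^*c_2(X)\,t+ut^2-t^3 . \]
Multiply by $u$. On $X$ we have $L\cdot c_3(X)=0$ and
$L\cdot c_2(X)=\frac{24}{d}L^3$, so
\[ \Big(-\frac{24}{d}+\frac23-\frac29\Big)\,u^3t=0 . \]
Hence $d=54$, which contradicts Step 2.
\end{proof}

\begin{remark}
The computation can be tested on the quadric in $\pn4$, whose lines are
twisted cubics for $L=\sO(3)$. There $d=54$, $\mu=2$, and $a=1/3$, so that
$d\le27+9/a$ is an equality.
\end{remark}

\section{The index two case}\label{Two}

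\begin{proposition}\label{IndexTwo}
Assume that $\Pic X=\ZZ H$ and that $L=2H$ is very ample. Then $X$ is a
double cover of $\pn3$ branched over a quartic, a cubic in $\pn4$, a complete
intersection of two quadrics in $\pn5$, or a section of
$\Gr(2,5)\subset\pn9$ by a $\pn6$.
\end{proposition}

\begin{proof}
Put $d:=H^3$. Kodaira vanishing gives $H^1(mH)=H^2(mH)=0$ for all $m\in\ZZ$
and, with Riemann--Roch, $h^0(H)=d+2$.

Each point of $X$ lies on a smooth K3 surface $S\in|L|$, and
$H^0(H)\to H^0(H|_S)$ is onto. An elliptic curve cannot have degree $2$ for
the very ample bundle $L$, so $H|_S$ is spanned by (\ref{K3}b). Hence $H$ is
spanned, and it defines a finite morphism $X\to\pn{d+1}$. In particular
$d\ge2$. If $d=2$ this is a double cover of $\pn3$, and the branch surface is
a quartic because $K_X=-2H$.

Let $d\ge3$. By the vanishing above, the ring $A:=\bigoplus_mH^0(mH)$ is
Cohen--Macaulay. It is Gorenstein, with canonical module $A(-2)$. Two general
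sections $s_1,s_2$ of $H$ form a regular sequence and cut out a smooth
elliptic curve, on which $H$ has degree $d$. By the same vanishing,
$A/(s_1,s_2)$ is the section ring of this curve, that is, the coordinate ring
of an elliptic normal curve in $\pn{d-1}$. That ring is generated in degree
$1$, and for $d=3,4,5$ its relations are generated by one cubic, two
quadrics, and five quadrics respectively. Generators and relations lift to
$A$. So $H$ is very ample, and the cases $d=3,4$ are as stated.

Let $d=5$, and let $P$ be the coordinate ring of $\pn6$. By
(\ref{Classical}c) the resolution of $A$ is
\[ 0\to P(-5)\to P(-3)^5\to P(-2)^5\to P , \]
and $X$ is defined by the $4\times4$ Pfaffians of a skew $5\times5$ matrix of
linear forms. The matrix is a linear map $\CC^7\to\bigwedge^2\CC^5$. It is
injective, since $X$ is smooth and not linear, hence not a cone. The
Pfaffians are the Pl\"ucker equations, so $X=\Gr(2,5)\cap\pn6$.

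Finally suppose that $d\ge6$. A smooth $F\in|H|$ is a Del Pezzo surface of
degree $d$. By (\ref{Lef}a) the class $-K_F=H|_F$ is primitive, so $F$ is
neither $\pn2$ nor $\pn1\times\pn1$. Thus $F$ is the blowup of $\pn2$ at
$r=9-d$ points, $1\le r\le3$. Let $e_0,e_1,\dots,e_r$ be the classes of a
line and of the exceptional curves. If $ae_0-\sum b_ie_i\in K_F^\perp$ has
square $-2$, then $\sum b_i=3a$ and $a^2+2=\sum b_i^2\ge3a^2$, so $|a|\le1$.
Such classes therefore form two sets: the $e_i-e_j$ with $1\le i\ne j\le r$,
and, if $r=3$, the pair $\pm(e_0-e_1-e_2-e_3)$. The sets are orthogonal to
each other, and each is preserved by the reflections in all these classes. By
(\ref{Lef}b) the vanishing cycles all lie in one set. But neither set spans
$K_F^\perp$, which has rank $r$. This contradicts (\ref{Lef}a).
\end{proof}

\section{The classification}\label{Class}

We first consider the one variety of the list to which Lemma (\ref{Jets})
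does not apply. The second half of the proof is a condensed form of the
argument in \cite[\S 5]{BDS}.

\begin{proposition}\label{Double}
Let $p:X\to\pn3$ be a double cover branched over a smooth quartic. Then $L$
is $2$-very ample, and it is not $2$-jet ample.
\end{proposition}

\begin{proof}
Write $X$ as $y^2=q(x_0,\dots,x_3)$ in $\PP(1,1,1,1,2)$. Then $L=p^*\sO(2)$
and $H^0(L)=p^*H^0(\sO(2))\oplus\CC y$. The forms of degree $2$ embed
$\PP(1,1,1,1,2)$ in $\pn{10}$ as the cone over the Veronese threefold. The
cone is cut out by quadrics, and $y^2=q$ is one more quadric. A line
containing a subscheme of $X$ of length $3$ lies on all these quadrics, hence
on $X$. This cannot happen, as curves on $X$ have even degree. So $L$ is
$2$-very ample by (\ref{Order}).

At a ramification point $p$ has the local form $(s,v,w)\mapsto(s^2,v,w)$. The
$2$-jets of functions pulled back by $p$ lie in the span of
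$1,v,w,v^2,vw,w^2,s^2$. So the $2$-jets of sections of $L$ fill at most $7+1$
of the $10$ dimensions.
\end{proof}

\begin{theorem}[Beltrametti--Di Rocco--Sommese]\label{Main}
Let $X$ be a smooth Fano threefold and let $k\ge2$. Then $L=-K_X$ is $k$-very
ample if and only if $X$ appears in the following table and $k\le k_X$.
\begin{center}\upshape
\begin{tabular}{rllc}
 & $X$ & $L$ & $k_X$\\ \hline
1) & divisor of bidegree $(1,1)$ in $\pn2\times\pn2$ & $\sO(2,2)$ & $2$\\
2) & $\pn1\times\pn2$ & $\sO(2,3)$ & $2$\\
3) & blowup of $\pn3$ at a point, $V_7\subset\pn3\times\pn2$ & $\sO(2,2)$ & $2$\\
4) & $\pn1\times\pn1\times\pn1$ & $\sO(2,2,2)$ & $2$\\
5) & $\pn3$ & $\sO(4)$ & $4$\\
6) & quadric in $\pn4$ & $\sO(3)$ & $3$\\
7) & cubic in $\pn4$ & $\sO(2)$ & $2$\\
8) & complete intersection of two quadrics in $\pn5$ & $\sO(2)$ & $2$\\
9) & double cover $p:X\to\pn3$ branched over a quartic & $p^*\sO(2)$ & $2$\\
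10) & $\Gr(2,5)\cap\pn6\subset\pn9$ & $\sO(2)$ & $2$
\end{tabular}
\end{center}
Moreover $L$ is $k_X$-jet ample in every case except {\rm 9)}, where it is not.
\end{theorem}

\begin{proof}
Let $L$ be $k$-very ample, hence $2$-very ample. If $b_2(X)\ge2$, then
(\ref{star}) and Proposition (\ref{Rho}) give cases 1)--4). Otherwise
$\Pic X=\ZZ H$ with $H$ ample, and $L=rH$. Proposition (\ref{IndexOne})
excludes $r=1$. For $r=2$, Proposition (\ref{IndexTwo}) gives cases 7)--10).
For $r\ge3$, (\ref{Classical}a) gives cases 5) and 6).

Conversely let $X$ be in the table; the column for $L$ follows from
adjunction. Case 9) is Proposition (\ref{Double}). In the other cases
$L=k_XH+N$ with $H$ very ample, where $N=\sO(0,1)$ in case 2) and $N$ is
trivial otherwise. So $L$ is $k_X$-jet ample by Lemma (\ref{Jets}).

It remains to see that $L$ is not $(k_X+1)$-very ample. It is enough to find
a smooth rational curve $C$ with $L\cdot C=k_X$, since $k_X+2$ points of $C$
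then impose dependent conditions. In case 2) take $\pn1\times\{\mathrm{pt}\}$,
and in cases 5) and 6) take a line for $\sO(1)$. In the remaining cases
$L=2H$ with $H$ spanned and $H^3\le7$. A smooth member of $|H|$ is then a Del
Pezzo surface of degree at most $7$, and we take a $(-1)$-curve on it.
\end{proof}

\begin{remark}
As observed in \cite{BDS}, the list is the same for $k$-spannedness, in which
only subschemes lying on smooth curves are tested. This is visible in the
proof. Subschemes of a line are curvilinear, so by (\ref{Order}) a
$2$-spanned bundle is $2$-very ample, and the bound $k\le k_X$ was obtained
from points on a smooth curve.
\end{remark}

\end{document}
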